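\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\bmdefine{\Bi}{i}
\bmdefine{\Ba}{a}
\bmdefine{\Bb}{b}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\facet}{facet}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\wt}{wt}
\newcommand{\wreath}{\mathbin{\mathrm{wr}}}

\title{Counting method for determining the group of invariance of hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sei, Aoki and Takemura \cite{sat}
on the group of invariance of a hierarchical model of contingency tables.
We show that the rows of the configuration are exactly those 0-1 tables
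in its row space which are not linear combinations of sparser tables in
that space, provided that no facet contains more than one two-level
factor. Hence a permutation of the cells preserving the model permutes
the rows, and the theorem follows by counting the 1's in each row.
In contrast to the perturbation method of \cite{sat}, the proof uses no
generic element and no induction. It also describes the group when
several marginal tables have the same size.
\end{abstract}

\noindent {\it Math Subject Classification (2020):} 62H17, 62R01, 20B25.

\section{Introduction}

The Markov bases of Diaconis and Sturmfels \cite{diaconis-sturmfels} are
often too large to be listed, and one would like to list them up to
symmetry. For this purpose Aoki and Takemura \cite{largest} introduced
the group of invariance, formed by all permutations of the cells that
preserve the row space of the configuration. For a hierarchical model
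(e.g.\ \cite{lauritzen}) with generic numbers of levels, Sei, Aoki and
Takemura \cite{sat} proved that this group is an intersection of wreath
products, one for each facet. Their proof deletes the facets one at a
time. In each step, a perturbation argument with partial differences of
a generic table shows that the smaller model is invariant. A second
generic table, projected into the orthogonal complement of the smaller
model, then recovers the deleted facet.

In this paper we take a shorter route. We recognize the rows of the
configuration inside the row space by a property that makes no reference
to the labels of the cells: they are the 0-1 tables of the model that are
not linear combinations of sparser tables of the model. Every symmetry of
the model must then permute the rows. This treats all facets at once.

As an illustration, take the independence model for $3\times 4$ tables,
whose row space consists of the tables $\alpha(i_1)+\beta(i_2)$. The rows
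of the configuration are the indicators of the events $i_2=b$, with three
nonzero entries, and of the events $i_1=a$, with four. If $\alpha$ is not
constant, the table has a nonzero entry for each of the four values of
$i_2$. So the tables of the model with fewer than four nonzero entries
are functions of $i_2$, and the indicator of $i_1=a$ is not in their span.

Two computations in our proof have counterparts in \cite{sat}. The count
over slices in Lemma~\ref{lem:counting} occurs within the proof of their
Lemma~4, and the product (\ref{eq:phi}) within the proof of their
Lemma~5. The simplification comes from applying these directly to 0-1
tables, through Proposition~\ref{prop:rows}. This makes the perturbation
lemma, the induction and the auxiliary Propositions~2--4 of \cite{sat}
unnecessary. Our proofs rely on no result from the literature.

Finding the symmetries of a linear space from its sparsest vectors is a
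classical method in coding theory (e.g.\ \cite[Chapter 13]{ms} for
Reed--Muller codes). For the model with a common number $q\ge3$ of levels
and all interactions up to a fixed order, the sparsest vectors were found
in \cite{vv}, and the permutations that permute the rows in \cite{gbr}.
The analogues of this model over the two-element field are the dual
Berman codes, whose automorphisms are studied in \cite{nk,pk}. In a
general hierarchical model the sparsest vectors detect only the facets
with the largest marginal tables, as in the example above. Our substitute
for them is analogous to the relevant cycles of a graph \cite{vismara},
the cycles that are not sums of shorter ones.

The paper is arranged as follows. Section~\ref{sec:preliminaries} fixes
notation and proves a counting lemma. Section~\ref{sec:group} states the
main theorem. Section~\ref{sec:rows} characterizes the rows of the
configuration, and Section~\ref{sec:proof} deduces the theorem. For
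completeness, Section~\ref{sec:wreath} derives the second description of
the group given in \cite{sat}. Section~\ref{sec:discussions} discusses
the assumptions.

\section{Preliminaries and a counting lemma}
\label{sec:preliminaries}

In this section we recall the definitions, mostly in the notation of
\cite{sat}, and prove the one lemma that we need.

\subsection{Hierarchical models and the group of invariance}

Each factor $j\in[m]=\{1,\dots,m\}$ has a set $\cI_j=[I_j]$ of $I_j\ge2$
levels. For $E\subset[m]$ put $E^C=[m]\setminus E$ and
$\cI_E=\prod_{j\in E}\cI_j$. The elements $\Bi$ of $\cI=\cI_{[m]}$ are the
cells, and $\Bi_E=(i_j)_{j\in E}$. By a table we mean any function
$x:\cI\to\Q$. Its ``weight'' $\wt(x)$ is the number of its nonzero
entries.

Let $L_E$ be the space of tables that depend only on $\Bi_E$. It is
spanned by the ``$E$-indicators'' $\chi_{\Ba}$, $\Ba\in\cI_E$, where
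$\chi_{\Ba}(\Bi)=1$ if $\Bi_E=\Ba$ and $\chi_{\Ba}(\Bi)=0$ otherwise.
Every $E$-indicator has weight $|\cI_{E^C}|=|\cI|/|\cI_E|$.

A hierarchical model is given by a simplicial complex $\Delta$ of subsets
of $[m]$, whose maximal members form the set $\facet(\Delta)$. Its
configuration $A_\Delta$ is the matrix whose rows are the $D$-indicators
for all $D\in\facet(\Delta)$. Thus the row space is
\[
 r(A_\Delta)=\sum_{D\in\facet(\Delta)}L_D=\sum_{E\in\Delta}L_E .
\]

The symmetric group $S_\cI$ acts on tables by $(gx)(\Bi)=x(g^{-1}\Bi)$.
The group of invariance $G_{\ker A_\Delta}$ is the setwise stabilizer of
$\ker A_\Delta$. Permutation matrices are orthogonal, so it is also the
setwise stabilizer of $r(A_\Delta)=(\ker A_\Delta)^\perp$.

\subsection{A counting lemma}

Let $M_j$ be the operator that averages a table over the index $i_j$.
These operators commute, and $(1-M_j)x=0$ if and only if $x$ does not
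depend on $i_j$. As in the analysis of variance, define the centering
operator
\[
 C_E=\prod_{j\in E}(1-M_j),\qquad C_\emptyset=1 .
\]
It sends the $E$-indicator $\chi_{\Ba}$ to the nowhere vanishing function
\begin{equation}
\label{eq:phi}
 \phi_{\Ba}(\Bi_E)=\prod_{j\in E}\Big(\delta_{i_j,a_j}-\frac1{I_j}\Big),
\end{equation}
where $\delta$ is Kronecker's delta. We call $E$ a ``leading set'' of a
table $x$ if $E$ is maximal under inclusion subject to $C_Ex\ne0$.

\begin{lemma}[Counting lemma]
\label{lem:counting}
If $E$ is a leading set of $x$, then $\wt(x)\ge|\cI_{E^C}|$.
If equality holds, $x$ is a 0-1 table, and $E$ contains at most one
two-level factor, then $x$ is an $E$-indicator.
\end{lemma}

\begin{proof}
By maximality $(1-M_j)C_Ex=0$ for all $j\notin E$, so $C_Ex\in L_E$.
Cut $\cI$ into $|\cI_{E^C}|$ slices by fixing $\Bi_{E^C}$. The operator
$C_E$ acts on each slice separately, and $C_Ex$ is the same nonzero
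function of $\Bi_E$ on all of them. Hence $x$ has a nonzero entry in
every slice, which gives the inequality.

Under the further assumptions, each slice of $x$ contains a single 1 and
is otherwise zero. Let $\Ba,\Bb\in\cI_E$ be the positions of the 1 in any
two slices. On these slices $C_Ex$ equals $\phi_{\Ba}$ and $\phi_{\Bb}$.
Therefore $\phi_{\Ba}=\phi_{\Bb}$, and
\[
 1=\frac{\phi_{\Ba}(\Ba)}{\phi_{\Bb}(\Ba)}
  =\prod_{j\in E:\ a_j\ne b_j}(1-I_j).
\]
So the factors $j$ with $a_j\ne b_j$ all have two levels and are even in
number. Since $E$ has at most one two-level factor, $\Ba=\Bb$. Thus
$x=\chi_{\Ba}$.
\end{proof}

\section{The candidate group and the main theorem}
\label{sec:group}

In this section we describe the wreath product attached to a set of
factors and then state the theorem.

For $D\subset[m]$, the wreath product
$W_D=S_{\cI_{D^C}}\wreath S_{\cI_D}$ consists of the permutations of the
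form
\[
 (g\Bi)_D=h\Bi_D,\qquad (g\Bi)_{D^C}=\tilde h(\Bi_D)\Bi_{D^C},
\]
with $h\in S_{\cI_D}$ and $\tilde h:\cI_D\to S_{\cI_{D^C}}$. We record two
standard reformulations.

\begin{proposition}
\label{prop:wreath}
For $g\in S_\cI$ the following are equivalent:
{\rm (a)} $g\in W_D$;
{\rm (b)} $g$ permutes the $D$-indicators;
{\rm (c)} $(g\Bi)_D$ depends only on $\Bi_D$.
\end{proposition}

\begin{proof}
Under (a) we have $g\chi_{\Ba}=\chi_{h\Ba}$, which gives (b). Under (b),
$g$ permutes the sets $\{\Bi\mid\Bi_D=\Ba\}$, which gives (c). Under (c),
the map $\Bi_D\mapsto(g\Bi)_D$ is surjective, and for fixed $\Bi_D$ the
map $\Bi_{D^C}\mapsto(g\Bi)_{D^C}$ is injective, because $g$ is
bijective. Both are therefore permutations, which gives (a).
\end{proof}

The main theorem is the following.

\begin{theorem}
\label{thm:main}
Assume that each facet of $\Delta$ contains at most one two-level factor.
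Then $G_{\ker A_\Delta}$ consists of the permutations of the cells that
permute the rows of $A_\Delta$. If moreover the numbers $|\cI_D|$,
$D\in\facet(\Delta)$, are distinct, then
\begin{equation}
\label{eq:main}
 G_{\ker A_\Delta}
 =\bigcap_{D\in\facet(\Delta)}\big(S_{\cI_{D^C}}\wreath S_{\cI_D}\big).
\end{equation}
\end{theorem}

This contains Theorem~1 of \cite{sat}, which asserts (\ref{eq:main}) when
the numbers $|\cI_D|$ are distinct and the whole of $[m]$ contains at
most one two-level factor.

\section{A basic fact on the rows of the configuration}
\label{sec:rows}

In this section we recover the rows of $A_\Delta$ from the space that
they span.

\begin{definition}
A nonzero table $x\in r(A_\Delta)$ is irreducible if it is not a linear
combination of tables in $r(A_\Delta)$ of weight less than $\wt(x)$.
\end{definition}

\begin{proposition}
\label{prop:rows}
Assume that each facet of $\Delta$ contains at most one two-level factor.
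Then the rows of $A_\Delta$ are exactly the irreducible 0-1 tables.
\end{proposition}

\begin{proof}
The operator $C_E$ annihilates $L_D$ unless $E\subset D$. Hence all
leading sets of tables in $r(A_\Delta)$ belong to $\Delta$.

Let $\chi$ be a $D$-indicator, where $D$ is a facet. If $y\in r(A_\Delta)$
and $C_Dy\ne0$, then $D$ is a leading set of $y$, so $\wt(y)\ge\wt(\chi)$
by Lemma~\ref{lem:counting}. Thus $C_D$ annihilates every table in
$r(A_\Delta)$ of weight less than $\wt(\chi)$. Since $C_D\chi\ne0$ by
(\ref{eq:phi}), the row $\chi$ is irreducible.

Conversely, let $x$ be an irreducible 0-1 table. Expanding
$1=\prod_j\big(M_j+(1-M_j)\big)$ gives
\[
 x=\sum_{F\subset[m]}\Big(\prod_{j\notin F}M_j\Big)C_Fx .
\]
The term indexed by $F$ lies in $L_F$, and it vanishes unless $F$ is
contained in a leading set of $x$. So $x$ is a linear combination of
$E$-indicators, with $E$ running over its leading sets. These indicators
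lie in $r(A_\Delta)$, and their weights satisfy $|\cI_{E^C}|\le\wt(x)$ by
Lemma~\ref{lem:counting}. As $x$ is irreducible, equality holds for some
$E$, and then $x$ is an $E$-indicator by the same lemma. Finally $E$ is a
facet, for if $E\subsetneq D\in\Delta$, then $x$ would be a sum of
$D$-indicators, which have smaller weight.
\end{proof}

\section{A proof of the main theorem}
\label{sec:proof}

A permutation of the cells that permutes the rows of $A_\Delta$ preserves
their span. Conversely, let $g$ preserve $r(A_\Delta)$. Since $g$ is a
linear automorphism of $r(A_\Delta)$ that preserves weights and 0-1
tables, it permutes the irreducible 0-1 tables. By
Proposition~\ref{prop:rows} these are the rows of $A_\Delta$. This proves
the first assertion.

The rows belonging to a facet $D$ have weight $|\cI|/|\cI_D|$. If these
weights are distinct, then $g$ permutes the rows if and only if it
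permutes the $D$-indicators for each facet $D$ separately. By
Proposition~\ref{prop:wreath} this is (\ref{eq:main}), and
Theorem~\ref{thm:main} is proved. \qed

\section{The group as a wreath product indexed by a poset}
\label{sec:wreath}

Theorem~2 of \cite{sat} rewrites the right-hand side of (\ref{eq:main})
as a single wreath product. We include it so that both descriptions of
the group are proved here. The argument is that of \cite{sat}, with a
direct verification in place of the appeal to \cite[Theorem B]{bailey}.

Let $\fst(j)$ be the set of facets containing the factor $j$. The classes
of factors with a common value of $\fst$ are called pseudofactors. They
form a poset $\cP$, in which $\rho\le\sigma$ means
$\fst(\rho)\subset\fst(\sigma)$. Put
$V(\rho)=\bigcup_{\sigma\ge\rho}\sigma$ and
$A(\rho)=V(\rho)\setminus\rho$. The wreath product
$W=\prod_{\rho\in\cP}(S_{\cI_\rho})^{\cI_{A(\rho)}}$ consists of the maps
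$g:\cI\to\cI$ of the form
\begin{equation}
\label{eq:poset}
 (g\Bi)_\rho=w_\rho(\Bi_{A(\rho)})\Bi_\rho,\qquad
 w_\rho:\cI_{A(\rho)}\to S_{\cI_\rho},\quad\rho\in\cP .
\end{equation}

\begin{theorem}[\cite{sat}]
For every hierarchical model, $\bigcap_{D\in\facet(\Delta)}W_D=W$.
\end{theorem}

\begin{proof}
We use condition (c) of Proposition~\ref{prop:wreath}. Clearly
$W_E\cap W_F\subset W_{E\cup F}$. Also $W_E\cap W_F\subset W_{E\cap F}$,
because for two cells that agree on $E\cap F$ there is a cell agreeing
with the first on $E$ and with the second on $F$. The definitions give,
for $\rho\in\cP$ and $D\in\facet(\Delta)$,
\[
 V(\rho)=\bigcap_{F\in\fst(\rho)}F,\qquad
 D=\bigcup_{\sigma\subset D}V(\sigma),\qquad
 A(\rho)=\bigcup_{\sigma>\rho}V(\sigma).
\]
Here an empty intersection is $[m]$, and $W_{[m]}=W_\emptyset=S_\cI$. The
first two relations show that $\bigcap_DW_D=\bigcap_\rho W_{V(\rho)}$.

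Let $g$ belong to this group. It induces a permutation of
$\cI_{V(\rho)}$, and $g\in W_{A(\rho)}$ by the third relation. So for
fixed $\Bi_{A(\rho)}$ the map $\Bi_\rho\mapsto(g\Bi)_\rho$ is well defined
and injective, which gives (\ref{eq:poset}). Conversely, let $g$ have the
form (\ref{eq:poset}). If $\rho$ is maximal among the pseudofactors on
which two distinct cells differ, then their images differ on $\rho$.
Hence $g\in S_\cI$. Since $V(\sigma)\subset V(\rho)$ for $\sigma\ge\rho$,
we have $g\in W_{V(\rho)}$ for every $\rho$.
\end{proof}

\section{Discussions}
\label{sec:discussions}

Each assumption of Theorem~\ref{thm:main} enters the proof at one place.
The assumption on two-level factors settles the case of equality in
Lemma~\ref{lem:counting}, and the distinctness of the numbers $|\cI_D|$
keeps the rows of different facets apart. Neither can simply be dropped.

\begin{example}
Let $\facet(\Delta)=\{\{1,2\},\{1,3\},\{2,3,4\}\}$ and
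$(I_1,I_2,I_3,I_4)=(2,2,3,3)$. The numbers $|\cI_D|$ are $4$, $6$ and
$18$. Label the levels of the first two factors by $\pm1$, and let $g$
change the signs of both $i_1$ and $i_2$ in the cells with $i_3=1$ and
fix the other cells. Then $g$ preserves $L_{\{1,3\}}$, $L_{\{2,3,4\}}$
and the table $i_1i_2$, which together span $r(A_\Delta)$. However
$g\notin W_{\{1,2\}}$, so both conclusions of Theorem~\ref{thm:main} fail.
\end{example}

\begin{example}
Let $\facet(\Delta)=\{\{1,2\},\{2,3\}\}$ and $I_1=I_2=I_3=3$. Let $g$
exchange $i_1$ and $i_3$ in the cells with $i_2=1$ and fix the other
cells. Then $g$ permutes the rows of $A_\Delta$, but
$g\notin W_{\{1,2\}}$, so (\ref{eq:main}) fails.
\end{example}

In the second example the first assertion of Theorem~\ref{thm:main} still
describes the group. It also applies to the sudoku model of \cite{sat},
whose four marginal tables have the same size. We have not determined the
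group when a facet contains several two-level factors. Some models of
this kind, arising from two-level orthogonal arrays, are treated in
\cite{ab}.

\end{document}
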